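\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,shuffle}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathfrak A}
\newcommand{\PhiH}{\Phi_{\mathrm H}}
\newcommand{\qsucc}{\mathbin{\dot\succ}}
\newcommand{\letter}[1]{\mathtt{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ISS}{ISS}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\darea}{\mathtt{area}}

\begin{document}

\title{Time-warping invariants, one increment at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When recordings of a process run at different speeds, one wants features
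that ignore time warping. Diehl, Ebrahimi-Fard and Tapia showed that the
polynomial features of this kind, if they also ignore translations, are
exactly the linear combinations of iterated sums of increments.

We prove this in every dimension by a short induction on the degree,
without formal power series or quasisymmetric functions. The recursion
behind the induction also gives, in a few lines each, the quasi-shuffle
identity, the relation to iterated integrals, and the compatibility of
Hoffman's exponential with areas. All proofs start from the definitions.
\end{abstract}

\maketitle

\section{Motivation}
\label{sec:motivation}

Consider a time series $x=(x_0,\dots,x_N)$ with increments
$y_j=\Delta x_j\coloneqq x_j-x_{j-1}$. A \emph{time warping} repeats some
entries of $x$, that is, it inserts zeros among the increments. This has no
effect on iterated sums such as, in dimension one,
\[
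  \sum_i y_i,\qquad \sum_i y_i^2,\qquad \sum_{i<j}y_iy_j .
\]
Two questions arise.
\begin{enumerate}
\item[(A)] Do iterated sums span all polynomial features that are invariant
  to time warping and to translations?
\item[(B)] Are they linearly independent, and how do they multiply?
\end{enumerate}
The main result of Diehl, Ebrahimi-Fard and Tapia is a positive answer to
(A) \cite[Lemma~4.3]{DET}. They answer (B) in terms of the quasi-shuffle
algebra \cite[Theorem~3.4 and Lemma~3.8]{DET}. Theorem~\ref{thm:main} below
is the combined statement. Our proof looks at what happens to an invariant
when one more increment arrives.

\begin{example}
Take $f(y)=\sum_{i\le j}y_iy_j$ in dimension one. Appending an increment
$z$ gives
\[
  f(y,z)-f(y)=\Big(\sum_i y_i\Big)\,z+1\cdot z^2 .
\]
There is no constant term, since $z=0$ is a time warping. The coefficients
$\sum_i y_i$ and $1$ are again invariants, of smaller degree. Summing over
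the time steps recovers $f(y)=\sum_{i<j}y_iy_j+\sum_jy_j^2$.
\end{example}

These three observations hold for every polynomial invariant, and they are
the whole proof of (A). The argument in \cite{DET}, written out for $d=1$,
represents an invariant by a formal power series in infinitely many
variables and checks that the series is quasisymmetric. Iterated sums then
enter through the monomial basis of quasisymmetric functions, and their
independence is quoted from Novelli and Thibon \cite{NT}. That argument is
itself short, so on (A) alone we gain little in length. What we gain is that
these auxiliary objects and results disappear.

The saving is larger for the paper's results taken together, because the
same recursion proves its other theorems. The quasi-shuffle identity
\cite[Theorem~3.4]{DET} reduces to the fact that a composition of algebra
morphisms is an algebra morphism. The comparison with iterated integrals
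\cite[Theorem~5.3]{DET} needs no Hopf algebra theory, and Hoffman's product
formula \cite{Hoffman} comes out as a corollary. The area theorem
\cite[Theorem~5.9]{DET} was deduced from Hoffman's theorem, a spanning
theorem of Dzhumadil'daev, Ismailov and Mashurov \cite{DIM}, and a
twelve-term expansion. Here it follows by applying a derivation twice.

Several ingredients are borrowed. Expanding a function of words by
differences in its last letter is the idea of Fox's free differential
calculus \cite{Fox} and of the noncommutative Newton formula of Pin and
Silva \cite{PS}. Invariance to the insertion of zeros is the viewpoint of
\cite{DETtrop}. The product formula \eqref{eq:product} is an operator form of
the factorisation in \cite{NT} and \cite[Lemma~3.6]{DET}, which is written as
a difference equation in \cite{DETgen}. That deleting a last letter is a
derivation of the shuffle product is classical, see \cite{Reutenauer}; such
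derivations are transported by Hoffman's exponential in \cite{BIM}. Other
proofs of Theorem~\ref{thm:integrals} can be drawn from \cite{DETgen} and
\cite{Noguer}. Finally, our treatment of areas is an algebraic form of the
observation of Diehl, Lyons, Prei{\ss} and Reizenstein that the area of two
piecewise linear paths is piecewise linear \cite[Lemma~5.1]{DLPR}. None of
these results is assumed below.

Section~\ref{sec:qsh} introduces the one operator that we need, and
Section~\ref{sec:iss} expresses the iterated-sums signature through it.
Section~\ref{sec:inv} classifies the invariants; for spanning and
independence it uses only \eqref{eq:nabla} and \eqref{eq:step}.
Section~\ref{sec:hoffman} treats iterated integrals and areas.

Throughout, $d\ge1$ and $\F$ is a field of characteristic zero. As $\F$ is
infinite, we identify polynomials with the functions they define.

\section{Quasi-shuffle Hopf algebra}
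\label{sec:qsh}

Let $\A$ be the set of non-constant monomials in $d$ commuting variables
$\letter1,\dots,\letter d$. We write $[ab]$ for the product of $a,b\in\A$,
$|a|$ for the degree of $a$, and $z^a$ for its value at $z\in\F^d$. Thus
$z^{[ab]}=z^az^b$ and $0^a=0$.

Let $T(\A)$ be the vector space with basis the words whose letters are
elements of $\A$. The empty word is $e$, the coefficient of $e$ in $u$ is
$\varepsilon(u)$, and $T_+(\A)\coloneqq\ker\varepsilon$. Sorting words by
their last letter decomposes each $u\in T(\A)$ uniquely, and lets us define
a linear operator $\nabla_z$ for every $z\in\F^d$:
\begin{equation}
\label{eq:nabla}
  u=\varepsilon(u)\,e+\sum_{a\in\A}u_a\,a,
  \qquad\qquad
  \nabla_zu\coloneqq\sum_{a\in\A}z^a\,u_a .
\end{equation}
Here $u_a\in T(\A)$, and only finitely many $u_a$ are non-zero. So
$\nabla_z$ deletes the last letter of a word and evaluates it at $z$. It
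shortens words, hence $\exp(\nabla_z)u$ is always a finite sum. Since
monomials are linearly independent, $u$ is determined by $\varepsilon(u)$
and the function $z\mapsto\nabla_zu$.

The \textbf{quasi-shuffle product} $\star$ and the \textbf{shuffle product}
$\shuffle$ are the bilinear products with unit $e$ that satisfy, for words
$u,v$ and $a,b\in\A$,
\begin{align*}
  ua\star vb&=(u\star vb)a+(ua\star v)b+(u\star v)[ab],\\
  ua\shuffle vb&=(u\shuffle vb)a+(ua\shuffle v)b .
\end{align*}
The recursions are symmetric, so both products are commutative, and
$\varepsilon$ is multiplicative for both. A \textbf{character} is a
multiplicative linear form that takes the value $1$ at $e$. Linear forms on
$T(\A)$ are multiplied by
\[
  \langle w,c\centerdot c'\rangle
  \coloneqq\sum_{uv=w}\langle u,c\rangle\langle v,c'\rangle ,
\]
which is dual to deconcatenation. With this coproduct both products give
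Hopf algebras \cite{Hoffman}, but we shall only use the definitions.

\begin{lemma}
\label{lem:morphism}
The operator $\id+\nabla_z$ is multiplicative for $\star$. The operator
$\nabla_z$ is a derivation for $\shuffle$, and $\exp(\nabla_z)$ is
multiplicative for $\shuffle$.
\end{lemma}

\begin{proof}
Applying $\nabla_z$ to the definition of $\star$ gives, for non-empty words
$u,v$,
\[
  \nabla_z(u\star v)
  =\nabla_zu\star v+u\star\nabla_zv+\nabla_zu\star\nabla_zv .
\]
This also holds if $u$ or $v$ is $e$, because $\nabla_ze=0$. Adding
$u\star v$ proves the first claim. For $\shuffle$ the last term is absent,
so $\nabla_z$ is a derivation, and its exponential is multiplicative by
Leibniz' formula.
\end{proof}

\subsection{Half-shuffles}

The bilinear \textbf{half-shuffles} on $T_+(\A)$ are given by
$u\succ vb\coloneqq(u\shuffle v)b$ and $u\qsucc vb\coloneqq(u\star v)b$.
Therefore, for $u,v\in T_+(\A)$,
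\begin{equation}
\label{eq:half}
  \nabla_z(u\succ v)=u\shuffle\nabla_zv,
  \qquad
  \nabla_z(u\qsucc v)=u\star\nabla_zv .
\end{equation}

\subsection{Hoffman's exponential}

\textbf{Hoffman's exponential} \cite{Hoffman} is the linear map with
$\PhiH(e)=e$ and
\[
  \PhiH(a_1\cdots a_n)\coloneqq
  \sum_{\substack{i_1+\dots+i_p=n\\ i_1,\dots,i_p\ge1}}
  \frac{[a_1\cdots a_{i_1}]\,[a_{i_1+1}\cdots a_{i_1+i_2}]\cdots
        [a_{n-i_p+1}\cdots a_n]}{i_1!\cdots i_p!},
\]
where each bracket is a single letter, the product of the monomials inside
it. Clearly $\varepsilon\circ\PhiH=\varepsilon$. The map is bijective, since
$\PhiH(w)-w$ involves only words shorter than $w$. It intertwines the two
morphisms of Lemma~\ref{lem:morphism}.

\begin{lemma}
\label{lem:intertwine}
We have $(\id+\nabla_z)\circ\PhiH=\PhiH\circ\exp(\nabla_z)$.
\end{lemma}

\begin{proof}
Both sides fix $e$. For $w=a_1\cdots a_n$ with $n\ge1$, sort the terms of
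$\PhiH(w)$ by $k=i_p$:
\[
  \PhiH(w)=\sum_{k=1}^n\frac1{k!}\,
  \PhiH(a_1\cdots a_{n-k})\,[a_{n-k+1}\cdots a_n].
\]
The operator $\nabla_z$ turns the last bracket into the scalar
$z^{a_{n-k+1}}\cdots z^{a_n}$. Hence
$\nabla_z\PhiH(w)=\sum_{k\ge1}\PhiH(\nabla_z^kw)/k!$, and it remains to add
$\PhiH(w)$.
\end{proof}

\section{Iterated-sums signatures}
\label{sec:iss}

A \emph{time series} is an eventually constant sequence $x=(x_0,x_1,\dots)$
in $\F^d$. A \emph{list} is a finite sequence $y=(y_1,\dots,y_N)$ in $\F^d$;
the empty list is denoted by $\emptyset$.

\begin{definition}
For a list $y$, let $\sigma(y)$ be the linear form on $T(\A)$ with
$\langle e,\sigma(y)\rangle=1$ and
\[
  \langle a_1\cdots a_k,\sigma(y)\rangle
  \coloneqq\sum_{1\le i_1<\dots<i_k\le N}y_{i_1}^{a_1}\cdots y_{i_k}^{a_k}.
\]
The \textbf{iterated-sums signature} of a time series $x$ is the family
$\ISS(x)_{n,m}\coloneqq\sigma(\Delta x_{n+1},\dots,\Delta x_m)$, for
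$0\le n\le m$. We write $\ISS(x)$ for $\ISS(x)_{0,N}$, where $N$ is any time
from which $x$ is constant.
\end{definition}

Append an increment $z$ to $y$, and separate the terms whose last index
points at $z$. This gives
\begin{equation}
\label{eq:step}
  \sigma(\emptyset)=\varepsilon,\qquad
  \sigma(y,z)=\sigma(y)\circ(\id+\nabla_z),
\end{equation}
and consequently
\begin{equation}
\label{eq:product}
  \sigma(y)=\varepsilon\circ(\id+\nabla_{y_1})\circ\dots\circ(\id+\nabla_{y_N}).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.4]{DET}}]
\label{thm:character}
Let $x$ be a time series.
\begin{enumerate}
\item \textbf{(Quasi-shuffle identity)} Each $\ISS(x)_{n,m}$ is a character
  for $\star$.
\item \textbf{(Chen's property)} If $n\le n'\le n''$, then
  $\ISS(x)_{n,n'}\centerdot\ISS(x)_{n',n''}=\ISS(x)_{n,n''}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Every factor in \eqref{eq:product} is multiplicative for $\star$, by
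Lemma~\ref{lem:morphism}.

2. In the sum defining $\langle a_1\cdots a_k,\ISS(x)_{n,n''}\rangle$, the
terms with exactly $j$ time indices at most $n'$ add up to
$\langle a_1\cdots a_j,\ISS(x)_{n,n'}\rangle
 \langle a_{j+1}\cdots a_k,\ISS(x)_{n',n''}\rangle$.
\end{proof}

\section{Invariants}
\label{sec:inv}

For $n\ge0$ let
$\tau_n(x)\coloneqq(x_0,\dots,x_{n-1},x_n,x_n,x_{n+1},\dots)$.

\begin{definition}
An $\F$-valued function $F$ of time series is a \textbf{polynomial
invariant} if it is unchanged by every $\tau_n$ and by adding a fixed vector
to all entries, and if $F(x_0,\dots,x_N,0,0,\dots)$ is a polynomial for
every $N$, of degree bounded independently of $N$.
\end{definition}

These are the hypotheses of \cite[Lemma~4.3]{DET}, where the space of time
series is indexed from $1$ and $n\ge1$. In either indexing the first entry
must be allowed to repeat, or else the first increment would be an
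invariant.

Translation invariance lets us write $F(x)=f(\Delta x_1,\dots,\Delta x_N)$
whenever $x$ is constant from time $N$ on. After translating so that
$x_N=0$, the passage from $(x_0,\dots,x_{N-1})$ to the increments is an
invertible linear substitution, so it preserves degrees. Moreover, $\tau_n$
inserts a zero increment. Polynomial invariants are therefore the same as
functions $f$ of lists such that
\begin{enumerate}
\item[(I1)] inserting a zero anywhere in a list does not change $f$;
\item[(I2)] for some $r\ge0$, the restriction of $f$ to lists of any fixed
  length is a polynomial of degree at most $r$.
\end{enumerate}

\begin{theorem}[Main theorem of \cite{DET}]
\label{thm:main}
Every polynomial invariant has the form $x\mapsto\langle u,\ISS(x)\rangle$
for exactly one $u\in T(\A)$, and every function of this form is a
polynomial invariant. The quasi-shuffle product corresponds to the pointwise
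product of invariants.
\end{theorem}

\begin{proof}
Put $\hat u(y)\coloneqq\langle u,\sigma(y)\rangle$. By its definition as a
combination of iterated sums, $\hat u$ satisfies (I1) and (I2). The last
assertion is Theorem~\ref{thm:character}. In the notation of
\eqref{eq:nabla}, the recursion \eqref{eq:step} reads
\begin{equation}
\label{eq:rec}
  \hat u(\emptyset)=\varepsilon(u),\qquad
  \hat u(y,z)=\hat u(y)+\sum_{a}\widehat{u_a}(y)\,z^a .
\end{equation}

\emph{Existence.} Let $f$ satisfy (I1) and (I2). We use induction on $r$.
The polynomial $z\mapsto f(y,z)$ has constant term $f(y,0)=f(y)$, so
\[
  f(y,z)=f(y)+\sum_{1\le|a|\le r}g_a(y)\,z^a ,
\]
where the sum is empty if $r=0$. Inserting a zero into $y$ changes neither
this polynomial nor, therefore, its coefficients. So each $g_a$ satisfies
(I1), and it satisfies (I2) with the smaller bound $r-|a|$. By induction
$g_a=\widehat{u_a}$ for some $u_a\in T(\A)$. Set
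$u\coloneqq f(\emptyset)\,e+\sum_au_aa$. Then $f$ and $\hat u$ both obey
\eqref{eq:rec}, so $f=\hat u$.

\emph{Uniqueness.} If $\hat u=0$, then \eqref{eq:rec} gives
$\varepsilon(u)=0$ and $\widehat{u_a}=0$ for all $a$. By induction on the
length of the longest word in $u$, all $u_a$ vanish. Hence $u=0$.
\end{proof}

\begin{remark}
1. For a word $w$, the function $\hat w$ is by definition a monomial
quasisymmetric function of level $d$ \cite{NT}, evaluated at the increments.
So every polynomial invariant is realised by a quasisymmetric function,
which is how \cite[Lemma~4.3]{DET} is phrased. Uniqueness is the dual form of
the statement that truncated signatures span the truncated dual of $T(\A)$
\cite[Lemma~3.8]{DET}.

2. The proof is constructive. Write $\partial_af\coloneqq g_a$. Unwinding
the induction shows that the coefficient of $a_1\cdots a_k$ in $u$ is
$(\partial_{a_1}\cdots\partial_{a_k}f)(\emptyset)$. This is the analogue for
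invariants of the Newton formula in \cite{PS}.
\end{remark}

\section{Hoffman's isomorphism and signatures}
\label{sec:hoffman}

Use Lemma~\ref{lem:intertwine} to move $\PhiH$ through the factors of
\eqref{eq:product}. As $\varepsilon\circ\PhiH=\varepsilon$, we obtain
\begin{equation}
\label{eq:exp}
  \sigma(y)\circ\PhiH
  =\varepsilon\circ\exp(\nabla_{y_1})\circ\dots\circ\exp(\nabla_{y_N}).
\end{equation}

For the next theorem only, take $\F=\mathbb R$. Given a time series $x$ with
increments $y_j$, let $X=(X^a)_{a\in\A}$ be the path whose component $X^a$
linearly interpolates $n\mapsto\sum_{j\le n}y_j^a$. Its
\textbf{iterated-integrals signature} $S_t=S(X)_{0,t}$ is defined by
\[
  \langle e,S_t\rangle=1,\qquad
  \langle ua,S_t\rangle=\int_0^t\langle u,S_s\rangle\,\mathrm dX^a_s .
\]

\begin{theorem}[{\cite[Theorem 5.3]{DET}}]
\label{thm:integrals}
For all $w\in T(\A)$ and $N\ge0$ we have
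$\langle\PhiH(w),\ISS(x)_{0,N}\rangle=\langle w,S(X)_{0,N}\rangle$.
\end{theorem}

\begin{proof}
On $[j-1,j]$ we have $\mathrm dX^a_t=y_j^a\,\mathrm dt$, and so
$\frac{\mathrm d}{\mathrm dt}\langle w,S_t\rangle
=\langle\nabla_{y_j}w,S_t\rangle$. Thus $\langle w,S_t\rangle$ is a
polynomial on this interval, and Taylor's formula gives
$S_j=S_{j-1}\circ\exp(\nabla_{y_j})$. Since $S_0=\varepsilon$, the
right-hand side of \eqref{eq:exp} is $S_N$.
\end{proof}

\begin{corollary}[Hoffman \cite{Hoffman}]
\label{cor:hoffman}
For all $u,v\in T(\A)$ we have $\PhiH(u\shuffle v)=\PhiH(u)\star\PhiH(v)$.
\end{corollary}

\begin{proof}
By \eqref{eq:exp} and Lemma~\ref{lem:morphism}, $\sigma(y)\circ\PhiH$ is
multiplicative for $\shuffle$, while $\sigma(y)$ is multiplicative for
$\star$. So $\sigma(y)$ takes the same value on both sides, for every $y$.
The uniqueness in Theorem~\ref{thm:main} finishes the proof.
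\end{proof}

\subsection{The area operation}

\begin{definition}
The \textbf{area} and the \textbf{discrete area} of $u,v\in T_+(\A)$ are
\[
  \area(u,v)\coloneqq u\succ v-v\succ u,\qquad
  \darea(u,v)\coloneqq u\qsucc v-v\qsucc u .
\]
Let $D$ and $\mathsf D$ be the smallest subspaces that contain $\A$ and are
closed under $\area$ and $\darea$, respectively.
\end{definition}

We do not need a spanning set for $D$. It is enough to work in
\[
  K\coloneqq\{u\in T_+(\A):\nabla_z^2u=0\text{ for all }z\in\F^d\}.
\]

\begin{theorem}
\label{thm:area}
The space $K$ contains $\A$ and is closed under $\area$, and for $u,v\in K$
\[
  \PhiH(\area(u,v))=\darea(\PhiH(u),\PhiH(v)).
\]
In particular $D\subset K$, and $\PhiH$ restricts to an isomorphism
$(D,\area)\to(\mathsf D,\darea)$.
\end{theorem}

\begin{remark}
1. The last assertion is the tortkara morphism property of
\cite[Theorem~5.9]{DET}. The space $K$ is strictly larger than $D$. It
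contains $[\letter1][\letter1^3]-[\letter1^2][\letter1^2]$, whereas the
length-two part of $D$ is spanned by the elements $ab-ba$.

2. By the proof of Theorem~\ref{thm:integrals}, the function
$t\mapsto\langle u,S_t\rangle$ is piecewise linear for $u\in K$. The closure
of $K$ under $\area$ is thus the counterpart of \cite[Lemma~5.1]{DLPR}.
\end{remark}

\begin{proof}
Fix $z$ and write $\nabla=\nabla_z$. Letters lie in $K$ because
$\nabla e=0$. Let $u,v\in K$. By \eqref{eq:half}, and since $\nabla$ is a
derivation of the commutative product $\shuffle$,
\begin{align*}
  \nabla\area(u,v)&=u\shuffle\nabla v-v\shuffle\nabla u,\\
  \nabla^2\area(u,v)&=u\shuffle\nabla^2v-v\shuffle\nabla^2u=0 .
\end{align*}
So $\area(u,v)\in K$. On $K$ we have $\exp(\nabla)=\id+\nabla$, and there
Lemma~\ref{lem:intertwine} becomes $\nabla\PhiH=\PhiH\nabla$. Together with
Corollary~\ref{cor:hoffman} and \eqref{eq:half}, this gives
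\begin{align*}
  \nabla\PhiH(\area(u,v))
  &=\PhiH(u\shuffle\nabla v-v\shuffle\nabla u)\\
  &=\PhiH(u)\star\nabla\PhiH(v)-\PhiH(v)\star\nabla\PhiH(u)
   =\nabla\darea(\PhiH(u),\PhiH(v)).
\end{align*}
An element of $T_+(\A)$ is determined by its images under all $\nabla_z$, so
the stated identity follows. Finally, $\PhiH$ is injective and fixes the
letters. It therefore maps $D$ bijectively onto $\mathsf D$.
\end{proof}

\section{Conclusion}

The recursion $\sigma(y,z)=\sigma(y)\circ(\id+\nabla_z)$ has served in four
ways.
\begin{itemize}
\item Every polynomial invariant obeys a recursion of the same shape, and is
  therefore a combination of iterated sums (Section~\ref{sec:inv}).
\item The step $\id+\nabla_z$ is multiplicative, which is the quasi-shuffle
  identity (Section~\ref{sec:iss}).
\item Hoffman's exponential replaces this step by $\exp(\nabla_z)$, which
  turns sums into integrals (Section~\ref{sec:hoffman}).
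\item The two steps agree on iterated areas, which gives the area theorem
  (Section~\ref{sec:hoffman}).
\end{itemize}
We have not revisited the small-mesh limit of the signature or the failure
of Chow's theorem, both treated in \cite{DET}.

Our induction relies on the existence of a last increment. This leaves a
question: can it be adapted, by appending whole rows or columns, to the
two-parameter warping invariants of Diehl and Schmitz \cite{DS}?

\end{document}
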